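\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\calO{\mathcal{O}}
\def\Galgcon{\Gamma^{\mathrm{alg}}_{\mathrm{con}}}
\def\Galgancon{\Gamma^{\mathrm{alg}}_{\mathrm{an},\mathrm{con}}}
\def\Gimmancon{\Gamma^{\mathrm{imm}}_{\mathrm{an},\mathrm{con}}}
\def\be{\mathbf{e}}
\def\bff{\mathbf{f}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\newcommand{\cl}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short construction of the special Newton polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The special Newton polygon of an overconvergent $F$-crystal is defined by
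means of a theorem of Kedlaya: over an extended Robba ring, an $F$-crystal
is a direct sum of standard crystals. We give a short proof that starts
from the definition of the ring. It takes place on one closed annulus with
irrational radii, and it uses no B\'ezout theorem for the Robba ring, no
Harder--Narasimhan theory and no extension of scalars.
\end{abstract}

In attacking Crew's conjecture on the quasi-unipotence of overconvergent
$(F,\nabla)$-crystals over $k((t))$, Kedlaya proved an analogue of the
Dieudonn\'e--Manin theorem \cite[Theorem~5.1]{newton}: an $F$-crystal over
$\Galgancon$ or $\Gimmancon$ which is spanned by eigenvectors is a direct
sum of standard crystals. He later removed the hypothesis on eigenvectors
\cite[Theorem~4.16]{local}. The result is now also known as the
classification of vector bundles on the Fargues--Fontaine curve.

The known proofs are of two kinds. The elementary ones, of which the most
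streamlined are \cite[Theorem~4.5.7]{revisited} and, for generalized power
series, \cite[Section~2]{relative}, parallel the work of Hartl and Pink
\cite{hp} in equal characteristic. They rest on the B\'ezout property of the
ring, on a reduction involving semistability and powers of Frobenius, and on
a calculation with a carefully normalized extension class. The geometric
ones trade the calculation for periods of $p$-divisible groups
\cite[Th\'eor\`eme~8.2.10]{ff} or for diamonds and $v$-descent
\cite[Theorem~II.2.14]{fs}, and still require the theory of the curve and a
reduction of the same type.

In this paper, we shorten all three stages. The factorization theory becomes
a one-paragraph Euclidean division (Lemma~\ref{lem:division}). The
calculation becomes the observation that a certain polynomial has a root in
a prescribed range, because otherwise an irrational number would be rational
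(Proposition~\ref{prop:key}). The reduction becomes a single induction on
the rank, in which a slope $b/a$ is improved to a Farey neighbor $d/m$, with
$mb-ad=1$ (Proposition~\ref{prop:glued}). Both rings are treated at once,
and no eigenvectors are assumed to exist. Beyond the Witt vector arithmetic
recalled in Section~1, we quote only textbook algebra: modules over a
principal ideal domain, weak approximation, and the Newton polygon of a
polynomial.

Much of the outline is inherited. Choosing a subcrystal of least slope, and
finding an eigenvector by successive approximation starting from a corner of
a piecewise linear function, are ideas from \cite[Sections~4 and~5]{newton};
versions using roots of polynomials are in \cite{hp,revisited}. An irrational
radius already serves to isolate a dominant term in
\cite[Lemma~3.1]{newton}. Restriction to a fundamental annulus and the
lemmas of Section~3 are standard in substance; see \cite{kl,fs}. That closed
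annuli have principal ideal domains as their rings of functions is also
known \cite{revisited,noetherian,ff}. Farey triangles have been related to
the fundamental lemma of $p$-adic Hodge theory by Du, Jiang and Liu
\cite{djl}. What seems to be new is the proof of the division lemma, the
irrationality argument that makes it unnecessary to position the extension
class, and the use of a Farey neighbor to carry out the induction.

\section{Notations}

We use the following symbols throughout.

\begin{list}%
{}{\setlength{\itemsep}{0pt}
\setlength{\parsep}{0pt}
\setlength{\labelwidth}{0.75in}
\setlength{\leftmargin}{1in}
\setlength{\labelsep}{0.25in}}
\item[$k$, $\calO$]
An algebraically closed field of characteristic $p$, and the ring of
integers of a finite extension of $W(k)[1/p]$
\item[$\sigma$, $\pi$]
A lift to $\calO$ of the $p$-power Frobenius, and a uniformizer fixed by it
\item[$L$, $v$]
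An algebraically closed extension of $k((t))$, complete for a valuation $v$
which extends the $t$-adic one and has value group $\QQ$
\item[$L_\tau$]
The group of $c \in L$ with $v(c) > \tau$
\item[$\Gamma^L$]
The ring $W(L) \otimes_{W(k)} \calO$, in which Teichm\"uller lifts satisfy
$[c]^\sigma = [c^p]$
\item[$\Lambda$]
The ring of $x = \sum_j \pi^j [x_j] \in \Gamma^L[1/p]$ with $v(x_j)$
bounded below
\item[$x^+$, $x^-$]
The parts of this sum with $j \geq 0$ and with $j<0$
\item[$\Lambda^+$]
The subring of $x \in \Lambda$ with $x = x^+$
\item[$w_\rho$]
The function $w_\rho(x) = \min_j \{ j + \rho v(x_j) \}$ on $\Lambda$, for
$\rho>0$
\item[$B_{[\rho,\tau]}$]
The completion of $\Lambda$ for $\min\{w_\rho, w_\tau\}$; we write $B_\rho$
for $B_{[\rho,\rho]}$
\item[$R^\tau$]
The inverse limit of the $B_{[\rho,\tau]}$ as $\rho \to 0$
\item[$R$]
The direct limit of the $R^\tau$ as $\tau \to 0$
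\end{list}

These definitions rely on two consequences of the homogeneity of Witt vector
arithmetic (see \cite[Section~2.1]{revisited} or
\cite[Section~2]{noetherian}): each $w_\rho$ is a valuation, and
\begin{equation} \label{eq:carry}
[b] \pm [c] = [b \pm c] + \sum_{j \geq 1} \pi^j [c_j]
\quad \mbox{with} \quad v(c_j) \geq \min\{v(b), v(c)\}.
\end{equation}
Since $w_\rho(x)$ is concave in $\rho$, there are restriction maps
$B_I \to B_J$ for $J \subseteq I$. Since $w_\rho(x^\sigma) = w_{p\rho}(x)$,
the map $\sigma$ extends to isomorphisms $B_{pI} \to B_I$ and acts on $R$.

The ring $R$ is $\Gimmancon$ when $L$ is the field of generalized power
series, and $\Galgancon$ when $L$ is the completed algebraic closure of
$k((t))$. We have presented these rings as completions, following
\cite{local,revisited}. In the series notation of \cite{newton},
$w_\rho(\sum x_i t^i)$ is $\min_i \{\mathrm{ord}_\pi(x_i) + \rho i\}$, and a
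series is the limit of its truncations. (Completing the algebraic closure
does no harm. An element of $R$ is still a convergent sum of terms
$\pi^j[c]$ with $c$ algebraic; the terms with $v(c)<N$ add up to an element
of $\Galgcon[1/p]$, and the others contribute nothing below $t^N$.)

An \emph{$F$-crystal} over $R$ is a finite free module with a semilinear map
$F$, given in a basis by $\bx \mapsto A\bx^\sigma$ with $A$ invertible. For
integers $n \geq 1$ and $d$, the \emph{standard} crystal $E_{n,d}$ has basis
$\be_0, \dots, \be_{n-1}$; we define $\be_j$ for all $j \in \ZZ$, and $F$, by
\[
\be_{j+n} = \pi^d \be_j, \qquad F\be_j = \be_{j+1}.
\]
Its \emph{slope} is $d/n$. (To match \cite{newton}, multiply slopes by the
$p$-adic valuation of $\pi$.)

\section{Analytic rings at irrational radii}

This section contains all the ring theory that we need. Fix an irrational
number $r>0$, and put $B = B_{[r,pr]}$.

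Let $\rho$ be $r$ or $pr$. The nonzero terms $\pi^j[x_j]$ of an element of
$\Lambda$ have distinct valuations under $w_\rho$. By density, every nonzero
$x \in B_\rho$ therefore has the form $\pi^j [c] (1+y)$ with $w_\rho(y)>0$.
In particular, $B_\rho$ is a field. We call $j$ the \emph{index} of $x$ and
denote it by $\iota_\rho(x)$; it is the unique rational number with
$w_\rho(x) \in \iota_\rho(x) + \rho\QQ$. Also by density, $x$ is a
convergent sum of \emph{monomials} $\pi^i[b]$, each of valuation at least
$w_\rho(x)$. We do not need this sum to be unique.

\begin{lemma} \label{lem:support}
Let $x \in B$ be nonzero. Then $w_r(x)$ and $w_{pr}(x)$ are both finite.
If we write them as $j + ra$ and $j' + pra'$ with $j,a,j',a' \in \QQ$, then
\[
w_{pr}(x) \leq j + pra, \qquad w_r(x) \leq j' + ra', \qquad j \leq j'.
\]
\end{lemma}
\begin{proof}
Suppose $w_r(x) = j+ra$ is finite. Every $y \in \Lambda$ close enough to $x$
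has $w_r(y) = j+ra$, which forces $v(y_j) = a$ and so
$w_{pr}(y) \leq j+pra$. In the limit we get the first inequality, and the
second is proved in the same way. At least one of the two valuations is
finite, so both are. Adding the first inequality to $p$ times the second
gives $(p-1)j \leq (p-1)j'$.
\end{proof}

Thus $B$ is a domain, and $\Frac B$ embeds in both $B_r$ and $B_{pr}$. The
function $z = \iota_{pr} - \iota_r$ is a homomorphism from
$(\Frac B)^\times$ to $\ZZ$, nonnegative on $B \setminus \{0\}$. For the
next two lemmas, note that for $x \in \Lambda$ and $\rho \leq \tau$, a
termwise comparison gives
\begin{equation} \label{eq:split}
w_\rho(x^+)/\rho \geq w_\tau(x)/\tau, \qquad
w_\tau(x^-)/\tau \geq w_\rho(x)/\rho.
\end{equation}

\begin{lemma} \label{lem:division}
For each $g \in \Frac B$ not in $B$, there is $q \in B$ with $z(g-q)<0$.
Hence $B$ is Euclidean for $z$, and a nonzero $x \in B$ is a unit if and
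only if $z(x)=0$.
\end{lemma}
\begin{proof}
In $B_r$, write $g$ as a convergent sum $\sum g_l$ with $g_l \in \Lambda$.
By (\ref{eq:split}), $\sum g_l^-$ converges in $B$. After subtracting it, we
may assume that $g$ lies in the closure of $\Lambda^+$ in $B_r$; then
$\iota_r(g-q) \geq 0$ for all $q \in \Lambda^+$. The numbers $w_{pr}(g-q)$
for $q \in \Lambda^+$ are bounded above, because a sequence in $\Lambda^+$
tending to $g$ in $B_{pr}$ would converge in $B$ by (\ref{eq:split}), giving
$g \in B$. Choose $h \in \Lambda$ such that $w_{pr}(g-h)$ exceeds all of
these numbers. Then $w_{pr}(g-h^+) = w_{pr}(h^-)$, so $\iota_{pr}(g-h^+)<0$,
and we may take $q = h^+$.
\end{proof}

\begin{lemma} \label{lem:glue}
If $x \in B_{[\rho',\rho]}$ and $y \in B_{[\rho,\rho'']}$ agree in $B_\rho$,
they are the restrictions of a unique element of $B_{[\rho',\rho'']}$.
\end{lemma}
\begin{proof}
Choose sequences $x_l \to x$ and $y_l \to y$ from $\Lambda$, and put
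$h_l = x_l - y_l$. Then $w_\rho(h_l) \to \infty$, so by (\ref{eq:split}) the
sequence $x_l - h_l^+ = y_l + h_l^-$ tends to $x$ on the first interval and
to $y$ on the second. Its limit is the required element, which is unique
because its images in $B_{\rho'}$ and $B_{\rho''}$ are prescribed.
\end{proof}

\section{Crystals on one annulus}

We now set up the category in which the induction will run. A \emph{glued
crystal} is a finite free $B$-module $M$ with a $\sigma$-semilinear
bijection $F\colon M_{pr} \to M_r$, where $M_\rho = M \otimes_B B_\rho$.
Morphisms are $B$-linear maps commuting with $F$. The \emph{fixed vectors}
of $M$ are the elements of the kernel of $1-F\colon M \to M_r$. An
$F$-crystal whose matrix lies in $\GL_n(R^r)$ gives a glued crystal with the
same matrix; we keep the notation $E_{n,d}$ for the standard ones.

As $B$ is a principal ideal domain, the saturation $N$ of the image of a
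morphism $f\colon M' \to M$ is a direct summand of the module $M$. Since
$N_\rho = f(M'_\rho)$, both $N$ and $M/N$ are glued crystals. We write
$\Hom(M',M)$ for the module of all $B$-linear maps. It is a glued crystal
under $f \mapsto FfF^{-1}$, and its fixed vectors are the morphisms.

The \emph{degree} of a glued crystal with matrix $A$ is $\iota_r(\det A)$.
An injective morphism $M' \to M$ between glued crystals of the same rank has
a matrix $U$ with $AU^\sigma = UA'$, whence
\begin{equation} \label{eq:degree}
\deg M' - \deg M = z(\det U).
\end{equation}
So the degree is independent of the basis, and such a morphism is an
isomorphism when the degrees agree. Degrees add in exact sequences, and
$\deg E_{n,d} = d$.

\begin{lemma} \label{lem:as}
For $y \in B_r$, there is $x \in B$ with $x - x^\sigma = y$ and
$w_r(x), w_{pr}(x) \geq w_r(y)$.
\end{lemma}
\begin{proof}
If $y = \pi^j[c]$, choose a root $b$ of $b - b^p = c$ with
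$\min\{v(b), pv(b)\} = v(c)$. Then $x = \pi^j[b]$ satisfies the bounds, and
by (\ref{eq:carry}) it solves the equation up to an error of valuation at
least $w_r(y)+1$. Summing over monomials, we get the same for any $y$.
Repeat with the error, and sum the results.
\end{proof}

\begin{lemma} \label{lem:rankone}
\begin{enumerate}
\item[(a)] Every glued crystal of rank $1$ is standard.
\item[(b)] For every glued crystal $M$ of rank $n$, there are injective
morphisms $E_{1,d}^{\oplus n} \to M \to E_{1,-d}^{\oplus n}$ for some $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that for a matrix $A = 1+Y$ with $w_r(Y)>0$, there is
$U \in \GL_n(B)$ with $U^{-1}AU^\sigma = 1$. Solve $X - X^\sigma = Y$ by
Lemma~\ref{lem:as}. Then $1+X \in \GL_n(B)$ and
\[
(1+X)^{-1} A (1+X)^\sigma = 1 + (1+X)^{-1} Y X^\sigma,
\]
where the last term has valuation at least $2w_r(Y)$. Iterating gives $U$ as
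a convergent product.

(a) The matrix is $\pi^d[c](1+y)$ with $w_r(y)>0$. We have just seen how to
remove $1+y$. To remove $[c]$, scale the basis by $[b]$, where $b^{p-1}c=1$.

(b) Let $A$ be the matrix of $M$. The valuations $w_r$ and $w_{pr}$ on
$\Frac B$ are inequivalent, so by weak approximation there is
$U \in \GL_n(\Frac B)$ close to $A$ over $B_r$ and close to $1$ over
$B_{pr}$. Then $U^{-1}AU^\sigma$ is close to $1$, so after adjusting $U$ it
equals $1$. Choose a nonzero $f \in B$ clearing the denominators of $U$ and
$U^{-1}$. Then $fU$ is a morphism to $M$ from the glued crystal with scalar
matrix $f^\sigma/f$, and $fU^{-1}$ is a morphism from $M$ to the one with
scalar matrix $f/f^\sigma$. Now apply (a).
\end{proof}

On $E_{n,d}$ we use the valuations
\[
w_\rho\Bigl( \sum_{j=0}^{n-1} x_j \be_j \Bigr)
= \min_j \{ w_\rho(x_j) + jd/n \},
\]
for which $w_r(F\bx) = w_{pr}(\bx) + d/n$. Lemma~\ref{lem:support} remains
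true for vectors: each of its first two inequalities follows by looking at a
coordinate that attains the minimum, and they imply the third.

If $d<0$, then for $c \in L_0$ the series
\begin{equation} \label{eq:y}
\by(c) = \sum_{j \in \ZZ} [c^{p^j}] \be_j
\end{equation}
converges to a fixed vector of $E_{n,d}$, and
$\by(c^{p^n}) = \pi^{-d} \by(c)$. For $c \neq 0$, the terms have the
distinct valuations $jd/n + rp^j v(c)$. Hence $\by(c) \neq 0$, and
$w_r(\by(c))$ is a strictly increasing function of $v(c)$.

\begin{lemma} \label{lem:standard}
\begin{enumerate}
\item[(a)] If $d>0$, then $w_r(\bx) \neq w_r(F\bx)$ for all nonzero
$\bx \in E_{n,d}$, and $1-F$ is injective with closed image.
\item[(b)] If $d \leq 0$, then $E_{n,d}$ has a fixed vector whose
coordinates are all nonzero, and $1-F$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In the notation of Lemma~\ref{lem:support}, equality would give
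$j = j' + d/n > j'$. It follows that
$w_r(\bx - F\bx) = \min\{w_r(\bx), w_{pr}(\bx) + d/n\}$, which implies the
rest because $B$ is complete.

(b) Let $\sum x_j \be_j$ be $\be_0 + \cdots + \be_{n-1}$ if $d=0$, and
$\by(t)$ if $d<0$. It is nonzero and fixed, and $F$ permutes its $n$
components cyclically, so no $x_j$ vanishes. Let $\zeta$ generate
$\FF_{p^n}^\times$. The vectors $\sum_j [\zeta^{ip^j}] x_j \be_j$ for
$0 \leq i < n$ are fixed, and they form a basis over $B_r$ by Vandermonde's
determinant. Surjectivity follows by applying Lemma~\ref{lem:as} to each
coordinate in this basis.
\end{proof}

\begin{cor} \label{cor:hom}
Let $E$ and $E'$ be standard, of slopes $s$ and $s'$. Then $\Hom(E,E')$ is a
direct sum of standard crystals of slope $s'-s$. If $s'>s$, every morphism
$E \to E'$ is zero. If $s' \leq s$, every exact sequence
$0 \to E' \to M \to E \to 0$ splits.
\end{cor}
\begin{proof}
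Let $n$ and $n'$ be the ranks. Frobenius permutes the natural basis of
$\Hom(E,E')$ up to powers of $\pi$, and $nn'$ steps multiply each basis
vector by $\pi^{nn'(s'-s)}$. So each orbit spans a standard crystal of slope
$s'-s$, to which Lemma~\ref{lem:standard} applies. For the splitting, take a
$B$-linear section $\psi\colon E \to M$. Then $\psi - F\psi F^{-1}$ lies in
$\Hom(E,E')_r$, so it equals $f - FfF^{-1}$ for some $f \in \Hom(E,E')$, and
the section $\psi - f$ is a morphism.
\end{proof}

\section{The main calculation}

Our aim in this section is to find a fixed vector in an extension of a
crystal of negative slope by $S = E_{m,1}$. The obstruction to lifting a
fixed vector lies in the group
\[
H = S_r/(1-F)S,
\]
which we describe first. For $h \in H$, let $w(h)$ be the supremum of $w_r$
over the representatives of $h$. By Lemma~\ref{lem:standard}(a), $H$ is
separated and complete for $w$. Multiplication by $\pi$ acts bijectively on
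$H$ and raises $w$ by $1$.

Since $\pi \be_l = \be_{l+m}$, each $\bx \in S_r$ is a convergent sum of
monomials $[b]\be_l$ of valuation at least $w_r(\bx)$. For $b \in L$, the
monomials $[b^{p^l}]\be_l$ with $l \in \ZZ$ all have the same class in $H$,
which we call $\cl{b}$. Thus $\pi\cl{b} = \cl{b^{p^{-m}}}$. Put
\[
\gamma(\tau) = \sup_{l \in \ZZ} \{ l/m + rp^l \tau \}.
\]
This is infinite for $\tau \geq 0$. For $\tau<0$ the supremum is attained,
$\gamma$ is strictly increasing, and $\gamma(\tau/p^m) = \gamma(\tau)+1$.

\begin{lemma} \label{lem:h}
\begin{enumerate}
\item[(a)] For $b \in L$, we have $w(\cl{b}) = \gamma(v(b))$.
\item[(b)] For $u<0$, put $H_u = \{h \in H : w(h) > \gamma(u)\}$. Then
$b \mapsto \cl{b}$ induces an isomorphism of groups
$L_u/L_{u/p^m} \to H_u/\pi H_u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $\omega_l = l/m + rp^l v(b)$. Clearly $w(\cl{b}) \geq \omega_l$ for
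all $l$, so we may assume $v(b)<0$ and choose $l$ to maximize $\omega_l$. If
$w(\cl{b}) > \omega_l$, there is $\bx \in S$ with
$w_r(\bx - F\bx) = \omega_l$. By Lemma~\ref{lem:standard}(a), one of
$w_r(\bx)$ and $w_r(F\bx)$ equals $\omega_l$ and the other is larger. But by
Lemma~\ref{lem:support}, $w_r(\bx) = \omega_l$ implies
$w_r(F\bx) \leq \omega_{l+1}$, and $w_r(F\bx) = \omega_l$ implies
$w_r(\bx) \leq \omega_{l-1}$. Both contradict the choice of $l$.

(b) The map $L_u \to H_u/\pi H_u$ is additive by (\ref{eq:carry}), and its
kernel is $L_{u/p^m}$ by (a). An element of $H_u$ is represented by a
convergent sum of monomials of valuation greater than $\gamma(u)$. By (a),
their classes have the form $\cl{b}$ with $b \in L_u$, and all but finitely
many of them lie in the open subgroup $\pi H_u$. This gives surjectivity.
\end{proof}

\begin{prop} \label{prop:key}
Let $0 \to E_{m,1} \to M \to Q \to 0$ be an exact sequence of glued
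crystals, where $Q$ has a standard direct summand of negative slope. Then
$M$ has a nonzero fixed vector.
\end{prop}
\begin{proof}
Let the summand be $E_{n,d}$. The coordinates of the fixed vector of
$E_{n,d+1}$ given by Lemma~\ref{lem:standard}(b), placed along a diagonal,
define an injective morphism $E_{n,-1} \to E_{n,d}$. Pulling back the
sequence, we may assume $Q = E_{n,-1}$. We write $\bff_j$ in place of
$\be_j$ for the standard vectors of $Q$.

Choose a $B$-linear section $\psi\colon Q \to M$, and let
$\phi = \psi - F\psi F^{-1}$, a $B_r$-linear map $Q_r \to S_r$. For a fixed
vector $\by$ of $Q$, let $\delta(\by) \in H$ be the class of
$\phi(\by) = (1-F)\psi(\by)$. The map $\delta$ is additive and continuous,
and commutes with $\pi$. If $\phi(\by) = (1-F)\bx$ with $\bx \in S$, then
$\psi(\by) - \bx$ is fixed, so it is enough to prove that $\delta$ is not
injective. Fix an \emph{irrational} number $\theta>0$. With $\by(c)$ as in
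(\ref{eq:y}), we may assume $\delta(\by(c)) \neq 0$ for some
$c \in L_\theta$.

We first approximate $\delta(\by(c))$ by a polynomial in $c$. Define the
\emph{weight} of a pair $(b,i) \in L \times \ZZ$ to be
$\gamma(v(b) + p^i\theta)$. By an \emph{expansion} we mean a countable
family of pairs, with only finitely many weights below any given bound, such
that
\[
\delta(\by(c)) = \sum_{(b,i)} \cl{b c^{p^i}}
\qquad \mbox{for all } c \in L_\theta.
\]
To see that one exists, write each $\phi(\bff_j)$ as a convergent sum of
monomials $[b]\be_l$ of valuation at least $-j/n - C$, where $C$ depends
only on $\phi$. Such a monomial contributes the pair $(b^{p^{-l}}, j-l)$, of
weight at least $w_r([b]\be_l) + rp^j\theta$. These weights tend to infinity
for fixed $j$, and their lower bound $rp^j\theta - j/n - C$ tends to
infinity with $|j|$.

The least weight in an expansion is at most $w(\delta(\by(c)))$ for every
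$c \in L_\theta$, so its supremum $\omega$ over all expansions is finite.
Take an expansion whose weights all exceed $\omega - 1$. Suppose it contains
two pairs $(b,i)$ and $(b',i)$ of weight at most $\omega$. By
(\ref{eq:carry}), we can replace them by $(b+b',i)$ together with pairs
\[
(b_j^{p^{-mj}},\, i-mj) \quad (j \geq 1),
\qquad v(b_j) \geq \min\{v(b), v(b')\},
\]
of which the $j$-th has weight greater than $\omega - 1 + j$. All weights
still exceed $\omega-1$, and fewer of them are at most $\omega$. After
finitely many such steps, the pairs of weight at most $\omega$ have distinct
exponents $i$. By the definition of $\omega$, the least weight is now
$\gamma(u) \leq \omega$ for some $u<0$.

Let $P(X) = \sum_i P_i X^{p^i}$ be the sum of $bX^{p^i}$ over the finitely
many pairs of weight at most $\gamma(u)+1$, and put
\[
g(\tau) = \min_i \{ v(P_i) + p^i \tau \}.
\]
The pairs of least weight have distinct exponents and so cannot cancel;
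hence $g(\theta) = u$. By Lemma~\ref{lem:h}, for $c \in L_\theta$ we have
$\delta(\by(c)) \in H_u$ and
\begin{equation} \label{eq:lead}
\delta(\by(c)) \equiv \cl{P(c)} \pmod{\pi H_u}.
\end{equation}
Now $P$ is a polynomial without constant term in some $X^{p^{-N}}$, and $L$
is algebraically closed. The Newton polygons of $P-b$ and $P$ therefore show
that $P(L_\tau) = L_{g(\tau)}$ for every $\tau$, and that $P$ has a root of
valuation $\tau$ whenever $g$ changes slope at $\tau$.

In particular $P(L_\theta) = L_u$, so by (\ref{eq:lead}) and
Lemma~\ref{lem:h}(b), the elements $\delta(\by(c))$ with $c \in L_\theta$
represent every class of $H_u/\pi H_u$. These $\by(c)$ form a bounded subset
of $Q$. By successive approximation, every element of $\pi H_u$ is thus of
the form
\begin{equation} \label{eq:onto}
\delta\Bigl( \sum_{j \geq 1} \pi^j \by(c_j) \Bigr),
\qquad c_j \in L_\theta.
\end{equation}

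We next find $c_0$ with $\theta < v(c_0) < p^n\theta$ and
$P(c_0) \in L_{u/p^m}$. Since $\by(c^{p^n}) = \pi\by(c)$, the left side of
(\ref{eq:lead}) lies in $\pi H_u$ whenever $c \in L_{p^n\theta}$. So $P$
maps $L_{p^n\theta}$ into $L_{u/p^m}$; that is,
\[
g(p^n\theta) \geq p^{-m} g(\theta).
\]
If this inequality is strict, any $c_0$ of valuation slightly less than
$p^n\theta$ will do. If it is an equality, then $g$ cannot be given by a
single formula $v(P_i) + p^i\tau$ on $[\theta, p^n\theta]$, because
\[
v(P_i) + p^{i+n}\theta = p^{-m} \bigl( v(P_i) + p^i\theta \bigr)
\]
would make $\theta$ rational. So $g$ changes slope inside this interval, and
we take for $c_0$ a corresponding root of $P$.

By (\ref{eq:lead}), $\delta(\by(c_0))$ lies in $\pi H_u$, so it has the form
(\ref{eq:onto}). Then $\delta$ kills
\[
\by(c_0) - \sum_{j \geq 1} \pi^j \by(c_j)
= \by(c_0) - \sum_{j \geq 1} \by\bigl(c_j^{p^{nj}}\bigr).
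\]
This vector is nonzero: as $v(c_j^{p^{nj}}) > p^n\theta > v(c_0)$, its first
term has smaller valuation than all the others.
\end{proof}

\section{Decomposition into standard crystals}

We can now prove the main result, which contains
\cite[Theorem~5.1]{newton}.

\begin{theorem} \label{thm:main}
Every $F$-crystal over $R$, and in particular every $F$-crystal over
$\Galgancon$ or $\Gimmancon$, is a direct sum of standard crystals $E_{n,d}$
with $\gcd(n,d)=1$.
\end{theorem}

We prove this on the annulus first, and then spread the decomposition out
using Frobenius.

\begin{prop} \label{prop:glued}
Every glued crystal $M$ is a direct sum of standard crystals, each having
coprime rank and degree.
\end{prop}
\begin{proof}
We induct on the rank $n$ of $M$; by Lemma~\ref{lem:rankone}(a), we may
assume $n>1$. Call a saturated subcrystal of $M$ \emph{good} if it is
isomorphic to some $E_{a,b}$ with $a<n$ and $\gcd(a,b)=1$. We claim:
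\begin{enumerate}
\item[$(*)$] If a standard crystal of slope $s$ has a nonzero morphism to
$M$ whose image has rank less than $n$, then $M$ has a good subcrystal of
slope at most $s$.
\end{enumerate}
Indeed, by induction the saturation of the image is a direct sum of good
subcrystals. The morphism has a nonzero projection to one of them, whose
slope is at most $s$ by Corollary~\ref{cor:hom}.

By Lemma~\ref{lem:rankone}(b) and $(*)$, good subcrystals exist. Their
slopes are bounded below, by the same lemma and Corollary~\ref{cor:hom}, and
have denominators less than $n$. Let $S \cong E_{a,b}$ be one of least
slope. By induction, $M/S$ has a decomposition of the desired form. If all
its summands have slope at least $b/a$, then $M \cong S \oplus M/S$ by
Corollary~\ref{cor:hom}, and we are done.

Otherwise, $M/S$ has a summand $Q \cong E_{a',b'}$ with
$\Delta = a'b - ab' \geq 1$. Let $N$ be its preimage in $M$. Since
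$\gcd(a,b)=1$, we can choose integers $m$ and $d$ with
\[
mb - ad = 1, \qquad a'/\Delta < m \leq a'/\Delta + a.
\]
Put $T = E_{m,d}$, and consider the exact sequence
\[
0 \to \Hom(T,S) \to \Hom(T,N) \to \Hom(T,Q) \to 0.
\]
The first term has rank $am$ and is a sum of standard crystals of slope
$1/(am)$, so it is $E_{am,1}$. The last term is a sum of standard crystals
of slope
\[
\frac{b'}{a'} - \frac{d}{m}
= \frac{1}{a} \left( \frac{1}{m} - \frac{\Delta}{a'} \right) < 0.
\]
Proposition~\ref{prop:key} therefore gives a nonzero morphism
$T \to N \subseteq M$. Since $d/m < b/a$, its image has rank $n$, by $(*)$
and the choice of $S$. Hence
\[
n \leq m \leq a'/\Delta + a \leq a' + a \leq n.
\]
So $T \to M$ is injective, $\Delta = 1$, $m = a+a' = n$ and $N = M$.
Comparing $mb - ad = 1$ with $a'b - ab' = 1$ gives $d = b + b' = \deg M$. By
(\ref{eq:degree}), $T \to M$ is an isomorphism.
\end{proof}

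\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be the matrix of $F$ in some basis, and choose the irrational number
$r$ small enough that $A \in \GL_n(R^r)$. Proposition~\ref{prop:glued} gives
$U_0 \in \GL_n(B)$ with $AU_0^\sigma = U_0 D$ over $B_r$, where $D$ is the
matrix of a direct sum of the required form. Define
\[
U_{l+1} = A U_l^\sigma D^{-1}
\in \GL_n\bigl(B_{[r/p^{l+1},\, r/p^l]}\bigr) \qquad (l \geq 0).
\]
Then $U_1$ and $U_0$ agree over $B_r$, so by induction $U_{l+1}$ and $U_l$
agree over $B_{r/p^l}$. By Lemma~\ref{lem:glue}, the $U_l$ glue to a matrix
$U$ over $R^{pr}$, and their inverses glue to its inverse. The recursion
says that $U^{-1}AU^\sigma = D$ over $R$.
\end{proof}

\section{The special Newton polygon}

The special Newton polygon of an overconvergent $F$-crystal is formed from
the slopes of its standard summands over $R$, each counted with multiplicity
equal to the rank of the summand. We finish by checking that this is well
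defined and agrees with the description by eigenvectors in
\cite[Section~5]{newton}.

\begin{prop}
The multiset of slopes of an $F$-crystal over $R$ does not depend on the
decomposition. After a finite extension of $\calO$, the crystal has a basis
of eigenvectors with these slopes.
\end{prop}
\begin{proof}
An isomorphism between two direct sums of standard crystals induces an
isomorphism of glued crystals for small $r$. By Corollary~\ref{cor:hom},
both it and its inverse respect the sums of the summands of slope at most
$s$. These sums thus have the same rank for every $s$.

For the second assertion, it suffices to treat $E_{n,d}$. Adjoin
$\pi^{1/n}$ to $\calO$, and let $\sigma$ fix it. If $\zeta$ generates
$\FF_{p^n}^\times$, the vectors
$\sum_{j=0}^{n-1} [\zeta^{ip^j}] \pi^{-jd/n} \be_j$ for $0 \leq i<n$ form a
basis, and $F$ multiplies each of them by $\pi^{d/n}$.
\end{proof}

We remark that the restriction on the value group $G$ of $L$ can be lifted.
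Irrationality entered only through the conditions $\QQ \cap rG = 0$ and
$\theta \notin G$, which can be arranged whenever $G$ is countable. For
arbitrary $G$, the entries of $A$ and $A^{-1}$ are limits of sequences in
$\Lambda$, which involve only countably many elements of $L$. The crystal is
then defined over the completed algebraic closure of the field that these
generate over $k((t))$, and this field has countable value group.

\end{document}
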